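\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ra}{\rightarrow}
\newcommand{\iso}{\cong}
\newcommand{\MP}[2]{\langle #1,\, #2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Derived invariance of the Hochschild structure]{The Hochschild
structure: a short proof of derived invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of C\u ald\u araru's theorem that a Fourier-Mukai
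equivalence preserves the Hochschild cohomology ring, the Hochschild
homology module and the Mukai pairing. Serre duality provides two ways
of moving a Serre kernel past the kernel of an equivalence, one from
each side. These are inverse to each other because a morphism and its
transpose have the same trace, and the theorem follows. The proof
applies uniformly to smooth proper varieties, compact complex manifolds,
twisted spaces and Deligne-Mumford stacks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
In~\cite{Cal} C\u ald\u araru attaches to a smooth compact space $X$
its \emph{Hochschild structure}: a graded ring $HH^*(X)$, a graded
module $HH_*(X)$ over it, and a non-degenerate pairing on $HH_*(X)$,
the Mukai pairing. Our purpose is to give a simpler proof of the main
result of that paper, \cite[Theorem~8.1]{Cal}, which we state with its
naturality spelled out.

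\medskip
\noindent
\textbf{Theorem~\ref{thm:main}.}
\emph{Let $X$ and $Y$ be spaces, and let $E$ be a kernel whose integral
transform $\D(X)\ra\D(Y)$ is an equivalence. Then $E$ induces an
isomorphism of graded rings $HH^*(X)\iso HH^*(Y)$ and a compatible
isomorphism of graded modules $HH_*(X)\iso HH_*(Y)$, and the latter is
an isometry for the Mukai pairings. These maps depend only on the
isomorphism class of $E$, and they respect identities and composition.}

\subsection{}
The statements about rings and modules, obtained independently by
Orlov \cite[Theorem~2.1.8]{Orl} (see also~\cite[Section~6.1]{Huy}), are
the easier part. They hold as soon as $E$ is invertible under
convolution and there is some isomorphism $\lambda:ES_X\ra S_YE$, where
$S_X$, $S_Y$ are the Serre kernels. The isometry is sensitive to the
choice of $\lambda$, since rescaling $\lambda$ by $c$ rescales the
pairing by $c^2$. Two routes to it are known.
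\begin{itemize}
\item[--] In~\cite{Cal}, and in its reworking by C\u ald\u araru and
Willerton~\cite{CW}, one lifts the units and counits of all integral
transforms to morphisms of kernels and uses them to define a
push-forward on $HH_*$ and partial traces. One proves that push-forward
is functorial and that partial traces preserve the Serre trace, and
deduces that adjoint kernels give adjoint maps. The isometry is a
corollary.
\item[--] For a smooth proper dg-category, Shklyarov~\cite{Shk} defines
a pairing which is Morita invariant by construction. The work then lies
in comparing it with the Mukai pairing; see Ramadoss~\cite{Ram},
Polishchuk~\cite{Pol} and, most recently, Minamoto~\cite{Min}. This
route is not available for general compact complex
manifolds~\cite{TV}.
\end{itemize}

\subsection{}
We use neither theory. Convolution with $E$, on the left and on the
right, gives equivalences
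\[ \D(X\times X)\longrightarrow \D(X\times Y)\longleftarrow
   \D(Y\times Y). \]
We \emph{define} $\lambda:ES_X\ra S_YE$ by requiring the first to
preserve Serre traces, and $\rho:S_YE\ra ES_X$ by requiring the same of
the second. Thus the trace identities that have to be proved
in~\cite{Cal} and~\cite{CW} hold here by definition. What remains is the
single identity $\rho=\lambda^{-1}$. It can be tested on objects of
$\D(X)$, and there it says that transposition preserves traces.

No units or counits for $E$, partial traces, dg-enhancements or
uniqueness theorems for kernels are needed. On the other hand, the
argument concerns equivalences only, and it does not recover the
adjointness theorem of~\cite{Cal} and~\cite{CW} for arbitrary kernels.

\subsection{}
Several ingredients are borrowed. The 2-categorical language is that
of~\cite{CW}. The idea of computing both pairings as one trace on
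$X\times Y$ comes from the proof of~\cite[Theorem~7.3]{Cal}, and
Toda~\cite[Section~4]{Tod} uses the two equivalences above to compare
canonical rings. Proposition~\ref{prop:inv} is well known, and we prove
it by Bridgeland's spanning class argument~\cite[Theorem~2.3]{Bri}. The
first half of the proof of Proposition~\ref{prop:lambda} is the standard
argument that equivalences commute with Serre
functors~\cite{BK},~\cite{BO}. Our contribution is the reduction to
$\rho=\lambda^{-1}$ and the proof of this identity on objects.

Section~\ref{sec:prel} lists the standard facts that we use. In
Section~\ref{sec:basic} we construct and compare $\lambda$ and $\rho$.
Section~\ref{sec:hoch} recalls the Hochschild structure, and
Section~\ref{sec:inv} contains the proof of the theorem.

\medskip
\noindent
\textbf{Conventions.} The ground field $k$ is algebraically closed of
characteristic zero. As in~\cite{Cal}, a \emph{space} is a compact
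complex manifold or a smooth proper variety, possibly twisted by an
Azumaya algebra, or a smooth proper Deligne-Mumford stack satisfying
Serre duality. As there, we take for granted the projection formula,
flat base change and Serre duality on spaces and their products. We
write $\D(X)$ for the bounded coherent derived category, and all
functors are derived. Modules over an Azumaya algebra are regarded as
twisted sheaves.

\section{Preliminaries}
\label{sec:prel}

This section fixes the notation for kernels and records three standard
properties of the trace: it is cyclic, multiplicative, and invariant
under transposition.

\subsection{}
Let $\D(X,Y)=\D(X\times Y)$ be the category of kernels from $X$ to $Y$;
in the twisted case the twist on $X$ is inverted. The convolution of
$K\in\D(Y,Z)$ and $L\in\D(X,Y)$ is
\[ KL=\pi_{XZ,*}(\pi_{YZ}^*K\otimes\pi_{XY}^*L)\in\D(X,Z). \]
It is associative with units $1_X=\Delta_*\cO_X$, up to coherent
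isomorphisms which we suppress.

Juxtaposition always means convolution, also for morphisms, and a kernel
may stand for its identity morphism. The symbol $\circ$ is reserved for
composition of morphisms, and it binds less tightly. For $f:K\ra K'$ and
$g:L\ra L'$ we then have the interchange law
\[ fg=fL'\circ Kg=K'g\circ fL. \]
For graded morphisms the second equality carries a Koszul sign, but we
use it only when $f$ or $g$ has degree zero.

We identify $\D(X)$ with $\D(\pt,X)$, so that the integral transform
with kernel $E$ is $A\mapsto EA$. For $A\in\D(X)$ and $C\in\D(Z,\pt)$,
the kernel $AC$ is the \emph{external product} of $A$ and $C$. If $Z=X$
we can also form $CA=\R\Gamma(X,C\otimes A)$.

\subsection{}
The Serre kernel $S_X=\Delta_*\omega_X[\dim X]$ has inverse
$S_X^{-1}=\Delta_*\omega_X^{-1}[-\dim X]$. We take the isomorphisms
$S_XS_X^{-1}\iso 1_X\iso S_X^{-1}S_X$ to satisfy the triangle
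identities, and suppress them as well. For $K\in\D(X,Y)$ the trace
\[ \Tr:\Hom(K,S_YKS_X)\ra k \]
is obtained by contracting $K$ with its dual, and then integrating over
$X$ and over $Y$. We extend it by zero to morphisms of non-zero degree.
Serre duality states that $\Tr(g\circ h)$ is a perfect pairing between
morphisms $h:K\ra L$ and $g:L\ra S_YKS_X$, and that
\begin{equation}
\label{eq:cyclic}
\Tr(g\circ h)=\Tr(S_YhS_X\circ g).
\end{equation}

\subsection{}
For external products the K\"unneth formula gives
\begin{equation}
\label{eq:kunneth}
\Hom^*(AC,A'C')=\Hom^*(A,A')\otimes\Hom^*(C,C').
\end{equation}
For $f\in\Hom^p(A,S_XA)$ and $g\in\Hom^{-p}(C,CS_Z)$ we have
\begin{equation}
\label{eq:mult}
\Tr(fg)=\Tr(f)\Tr(g),
\end{equation}
because the contraction of $fg$ is the external product of the
contractions of $f$ and $g$. (If $p\neq0$, one of these lies in a
cohomology group above the dimension, and both sides vanish.)

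\subsection{}
An object $A\in\D(X)$ is a perfect complex, so it has a dual
$A^\vee\in\D(X,\pt)$, and every object of $\D(X,\pt)$ is such a dual.
Let $\eta_A:k\ra A^\vee A=\R\Hom(A,A)$ be given by $\id_A$, and let
$\epsilon_A:AA^\vee\ra 1_X$ be restriction to the diagonal followed by
evaluation. The usual identities between evaluation and coevaluation
read
\begin{equation}
\label{eq:triangle}
\epsilon_AA\circ A\eta_A=\id_A,\qquad
A^\vee\epsilon_A\circ\eta_AA^\vee=\id_{A^\vee},
\end{equation}
and there are bijections
\begin{equation}
\label{eq:names}
\begin{aligned}
\Hom(A,M)&\ra H^0(A^\vee M), &\qquad f&\mapsto A^\vee f\circ\eta_A,\\
\Hom(A^\vee,C)&\ra H^0(CA), & g&\mapsto gA\circ\eta_A.
\end{aligned}
\end{equation}
The \emph{transpose} of $f:A\ra S_XA$ is the morphism
$f^t:A^\vee\ra A^\vee S_X$ such that
$f^tA\circ\eta_A=A^\vee f\circ\eta_A$. The traces of $f$ and $f^t$ are
both computed from this one class in $H^0(A^\vee S_XA)$, by contracting
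$A^\vee$ with $A$ and integrating. Hence
\begin{equation}
\label{eq:transpose}
\Tr(f^t)=\Tr(f).
\end{equation}

\subsection{}
A morphism of kernels is not in general determined by its action on
objects. The following weaker statements will suffice.

\begin{lemma}
\label{lem:points}
Let $K\in\D(X,Y)$, and let $u:1_X\ra1_X$ have degree zero.
\begin{itemize}
\item[a.] If $KA=0$ for all $A\in\D(X)$, then $K=0$.
\item[b.] If $uA=0$ for all $A\in\D(X)$, then $u=0$.
\item[c.] If $\Hom^*(P,K)=0$ for all external products $P$, or if
$\Hom^*(K,P)=0$ for all of them, then $K=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For a point $x:\pt\ra X$, trivialize the twist at $x$ and take $A=x_*k$.
Convolution with $A$ is then pull-back along $x\times\id$. Part a
follows from Nakayama's lemma, applied to the top cohomology sheaf of
$K$.

In part b, $u$ is a map of sheaves. A local section $s$ of
$\Delta_*\cO_X$ is a function on a variety or manifold \'etale over $X$,
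and $uA=0$ implies that the function $u(s)$ vanishes at all points above
$x$. Since $x$ is arbitrary and $X$ is reduced, $u(s)=0$.

The first case of part c follows from part a and the adjunction
$\Hom^*(BA^\vee,K)=\Hom^*(B,KA)$. Serre duality reduces the second case
to the first.
\end{proof}

\section{The comparison of Serre kernels}
\label{sec:basic}

Throughout this section $E\in\D(X,Y)$ is a kernel whose integral
transform is an equivalence. We construct $\lambda$ and $\rho$, and show
that they are inverse to each other.

\subsection{}
The first step is to pass from objects to kernels.

\begin{proposition}
\label{prop:inv}
For every space $Z$, convolution with $E$ gives equivalences
$\D(Z,X)\ra\D(Z,Y)$ and $\D(Y,Z)\ra\D(X,Z)$.
\end{proposition}

\begin{proof}
The functor $F:K\mapsto EK$ is composed of a pull-back, a tensor product
and a push-forward. Each has an adjoint on one side, hence on both by
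Serre duality. So $F$ has a left adjoint $G$ and a right adjoint $H$.

We apply Lemma~\ref{lem:points}c to three cones. By~\eqref{eq:kunneth},
$F$ is bijective on $\Hom^*(P,Q)$ for external products $P$ and $Q$, so
the unit $Q\ra HFQ$ is an isomorphism. Hence $F$ is bijective on
$\Hom^*(K,Q)$ for every $K$, so the counit $GFK\ra K$ is an isomorphism,
and $F$ is fully faithful. Consequently the cone of any counit
$FHM\ra M$ receives no non-zero maps from the essential image of $F$.
This image contains all external products, so the cone is zero, and $F$
is an equivalence.

Now choose $R\in\D(Y,X)$ with $ER\iso1_Y$. Then $ERE\iso E1_X$, whence
$RE\iso 1_X$. So $K\mapsto KR$ is inverse to $K\mapsto KE$.
\end{proof}

\subsection{}
Next we normalize the commutation of $E$ with the Serre kernels.

\begin{proposition}
\label{prop:lambda}
There is an isomorphism $\lambda:ES_X\ra S_YE$ such that
\begin{align}
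\Tr(\lambda S_X\circ Ef)&=\Tr(f) &&\text{for all } f:1_X\ra S_XS_X,
  \tag{L1}\label{L1}\\
\Tr(\lambda A\circ Ef)&=\Tr(f) &&\text{for all } A\in\D(X),\
  f:A\ra S_XA. \tag{L2}\label{L2}
\end{align}
It is the only morphism satisfying~\eqref{L2}. Likewise, there is an
isomorphism $\rho:S_YE\ra ES_X$ such that
\begin{align}
\Tr(S_Y\rho\circ gE)&=\Tr(g) &&\text{for all } g:1_Y\ra S_YS_Y,
  \tag{R1}\label{R1}\\
\Tr(C\rho\circ gE)&=\Tr(g) &&\text{for all } C\in\D(Y,\pt),\
  g:C\ra CS_Y. \tag{R2}\label{R2}
\end{align}
\end{proposition}

\begin{proof}
Let $K\in\D(Z,X)$. By Proposition~\ref{prop:inv}, $Ef\mapsto\Tr(f)$ is a
linear form on $\Hom(EK,ES_XKS_Z)$. So by Serre duality there is a
unique $\lambda_K:ES_XK\ra S_YEK$ such that
\begin{equation}
\label{eq:lambdaK}
\Tr(\lambda_KS_Z\circ Ef)=\Tr(f)\qquad\text{for all } f:K\ra S_XKS_Z.
\end{equation}
For $h:K\ra L$ and $g:L\ra S_XKS_Z$ this gives
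\[ \Tr(\lambda_KS_Z\circ Eg\circ Eh)=\Tr(g\circ h). \]
Both Serre pairings are perfect, so $\lambda_KS_Z$ induces a bijection
on $\Hom(EL,-)$ for every $L$, and $\lambda_K$ is an isomorphism.
Moreover
\begin{equation}
\label{eq:natural}
S_YEh\circ\lambda_K=\lambda_L\circ ES_Xh,
\end{equation}
because by~\eqref{eq:cyclic} and~\eqref{eq:lambdaK} either side,
convolved with $S_Z$ and paired with $Eg$, gives $\Tr(g\circ h)$.

Put $\lambda=\lambda_{1_X}$, so that~\eqref{L1} holds. For~\eqref{L2} we
must show that $\lambda_A=\lambda A$. By~\eqref{eq:kunneth}
and~\eqref{eq:mult}, $\lambda_AA^\vee$ satisfies~\eqref{eq:lambdaK} for
$K=AA^\vee$, so it equals $\lambda_{AA^\vee}$. Taking $h=\epsilon_A$
in~\eqref{eq:natural} and using the interchange law, we get
\[ S_YE\epsilon_A\circ\lambda_AA^\vee=\lambda\circ ES_X\epsilon_A
   =S_YE\epsilon_A\circ\lambda AA^\vee. \]
Convolve with $A$ on the right and precompose with $ES_XA\eta_A$.
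By~\eqref{eq:triangle}, the result is $\lambda_A=\lambda A$.

If $\lambda'$ also satisfies~\eqref{L2}, then
$\lambda'A=\lambda_A=\lambda A$ for all $A$. By
Proposition~\ref{prop:inv} we can write
$\lambda'-\lambda=\lambda\circ ES_Xu$ with $u:1_X\ra1_X$. Then $uA=0$
for all $A$, and $u=0$ by Lemma~\ref{lem:points}b.

The construction of $\rho$ is the same with the order of all
convolutions reversed. It uses the second equivalence of
Proposition~\ref{prop:inv} and the second identity
in~\eqref{eq:triangle}.
\end{proof}

\subsection{}
The following identity is the heart of the proof.

\begin{proposition}
\label{prop:key}
We have $\rho=\lambda^{-1}$.
\end{proposition}

\begin{proof}
It is enough to check that $\rho^{-1}$ satisfies~\eqref{L2}. Fix
$A\in\D(X)$, and put $C=(EA)^\vee$ and $\eta=\eta_{EA}:k\ra CEA$.

We first observe that $\eta$ also exhibits $CE$ as the dual of $A$.
By~\eqref{eq:names} there is a morphism $j:A^\vee\ra CE$ with
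$jA\circ\eta_A=\eta$. For $h:A\ra M$ we have
$jM\circ A^\vee h\circ\eta_A=CEh\circ\eta$. Thus
under~\eqref{eq:names} the map $H^0(jM)$ is the bijection
$\Hom(A,M)\ra\Hom(EA,EM)$. As $M\in\D(X)$ is arbitrary, the cone of $j$
vanishes by Lemma~\ref{lem:points}a. We may therefore identify
$(A^\vee,\eta_A)$ with $(CE,\eta)$.

Given $f:A\ra S_XA$, let $g:C\ra CS_Y$ be the transpose of
$\rho^{-1}A\circ Ef:EA\ra S_YEA$, so that
\[ gEA\circ\eta=C\rho^{-1}A\circ CEf\circ\eta. \]
Composing with $C\rho A$ gives
\[ (C\rho\circ gE)A\circ\eta=CEf\circ\eta, \]
which says that $C\rho\circ gE$ is the transpose of $f$.
By~\eqref{eq:transpose}, \eqref{R2}, and~\eqref{eq:transpose} again,
\[ \Tr(\rho^{-1}A\circ Ef)=\Tr(g)=\Tr(C\rho\circ gE)=\Tr(f). \qedhere \]
\end{proof}

\section{The Hochschild structure}
\label{sec:hoch}

Here we translate the definitions of~\cite[Section~4]{Cal} into our
notation.

\subsection{}
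The structure is defined in terms of the kernels $1_X$ and $S_X$.

\begin{definition}
The Hochschild cohomology and homology of $X$ are
\[ HH^i(X)=\Hom^i(1_X,1_X),\qquad HH_i(X)=\Hom^{-i}(S_X^{-1},1_X), \]
with ring and module structures given by composition. The Mukai pairing
of $v\in HH_i(X)$ and $w\in HH_{-i}(X)$ is
\[ \MP{v}{w}=\Tr(\tau(v)\circ w),\qquad
   \tau(v)=S_Xv\in\Hom^{-i}(1_X,S_X). \]
\end{definition}

\begin{remark}
This is the form of $\tau$ in~\cite[(4.11)]{Cal} and
in~\cite[Section~2.1]{Ram}. In~\cite[(4.8)]{Cal}, $\tau(v)$ is
introduced as the image $v^!$ of $v$ under the contravariant functor
$K\mapsto K^!=S_XK^\vee$, where $K^\vee$ is the dual with the factors
interchanged. The two descriptions agree. Indeed, duality for the
projection in the definition of $KM$ gives
$\Hom^*(M,K^!)=\Hom^*(KM,1_X)$, naturally in $K$ and $M$. This
identifies $1_X^!$ with $1_X$ and $(S_X^{-1})^!$ with $S_X$, and
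naturality in $K$, for $M=1_X$, identifies $v^!$ with $S_Xv$.
\end{remark}

\subsection{}
We shall use a more symmetric expression for the pairing. We have
$(\tau(v)\circ w)S_X=S_XvwS_X$, a morphism $1_X\ra S_XS_X$. Convolution
with $S_X$ is tensor product with a shifted line bundle, which affects
traces at most by a sign. Hence
\begin{equation}
\label{eq:mukai}
\MP{v}{w}=\pm\Tr(S_XvwS_X),
\end{equation}
where the sign depends only on $\dim X$ and $i$. It also absorbs the
choice of sign conventions for shifts and for integration on a product,
and its value will not matter.

\section{Invariance under equivalences}
\label{sec:inv}

We can now prove the theorem. Afterwards we relate the resulting map to
the other constructions of~\cite{Cal}.

\subsection{}
The isomorphisms are read off in $\D(X,Y)$.

\begin{theorem}
\label{thm:main}
Let $X$ and $Y$ be spaces, and let $E$ be a kernel whose integral
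transform $\D(X)\ra\D(Y)$ is an equivalence. Then $E$ induces an
isomorphism of graded rings $HH^*(X)\iso HH^*(Y)$ and a compatible
isomorphism of graded modules $HH_*(X)\iso HH_*(Y)$, and the latter is
an isometry for the Mukai pairings. These maps depend only on the
isomorphism class of $E$, and they respect identities and composition.
\end{theorem}

\begin{proof}
Consider the isomorphism
$\sigma=S_Y^{-1}\lambda S_X^{-1}:S_Y^{-1}E\ra ES_X^{-1}$. For
$a\in HH^*(X)$ and $v\in HH_*(X)$ define $a'\in HH^*(Y)$ and
$v'\in HH_*(Y)$ by
\[ a'E=Ea,\qquad v'E=Ev\circ\sigma. \]
By Proposition~\ref{prop:inv} these rules are graded linear bijections.
Since convolution with $E$ is a functor, $(a\circ b)'=a'\circ b'$ and
$(a\circ v)'=a'\circ v'$. This proves the statements about rings and
modules.

Because $\rho=\lambda^{-1}$, the equation defining $v'$ can be written
in either of the forms
\[ S_Yv'E=\lambda v,\qquad EvS_X=v'\rho. \]
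Using the first form for $v$ and the second for $w$, we find
\begin{align*}
\Tr(S_XvwS_X)&=\Tr(\lambda vwS_X) &&\text{by \eqref{L1}}\\
&=\Tr(S_Yv'EwS_X)\\
&=\Tr(S_Yv'w'\rho)\\
&=\Tr(S_Yv'w'S_Y) &&\text{by \eqref{R1}.}
\end{align*}
Comparing the top non-zero cohomology sheaves in $ES_X\iso S_YE$ shows
that $\dim X=\dim Y$. (For disconnected spaces it shows that $E$ relates
only components of equal dimension.) So the signs in~\eqref{eq:mukai}
agree, and $\MP{v}{w}=\MP{v'}{w'}$.

Naturality follows from the fact that~\eqref{L2} characterizes
$\lambda=\lambda^E$. Thus $\lambda^E$ is compatible with isomorphisms of
kernels, and it is the identity for $E=1_X$. If $F\in\D(Y,Z)$ is the
kernel of a second equivalence, then $\lambda^FE\circ F\lambda^E$
satisfies~\eqref{L2} for $FE$, so it equals $\lambda^{FE}$. Writing
$a''$ and $v''$ for the images of $a'$ and $v'$ under $F$, we get
$a''FE=Fa'E=FEa$ and
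\[ S_Zv''FE=\lambda^Fv'E=\lambda^FE\circ F\lambda^Ev=\lambda^{FE}v. \]
Hence $a''$ and $v''$ are the images of $a$ and $v$ under $FE$.
\end{proof}

\subsection{}
The two remarks below are not needed for the theorem. They show that
$v\mapsto v'$ is the expected map.

\begin{remark}
The Chern character of $A\in\D(X)$ is defined by the condition
$\MP{v}{\ch(A)}=\Tr(S_XvA)$ for all $v\in HH_0(X)$
\cite[Definition~6.2]{Cal}. By~\eqref{L2},
\[ \MP{v'}{\ch(EA)}=\Tr(\lambda A\circ ES_XvA)=\Tr(S_XvA)
   =\MP{v'}{\ch(A)'}, \]
and so $\ch(A)'=\ch(EA)$.
\end{remark}

\begin{remark}
Our map coincides with the push-forward $\Phi_*$
of~\cite[Definition~5.2]{Cal}. The latter is the Serre dual of a map
\[ \Phi^\dagger:\Hom^*(1_Y,S_Y)\ra\Hom^*(1_X,S_X),\qquad
   \nu\mapsto\alpha\circ H\nu E\circ\bar\eta, \]
where $H$ is the right adjoint kernel of $E$. By
\cite[Propositions~3.1 and~5.1]{Cal}, the morphisms
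$\bar\eta:1_X\ra HE$ and $\alpha:HS_YE\ra S_X$ satisfy
$\Tr(\alpha A\circ Hh\circ\bar\eta A)=\Tr(h)$ for all $h:EA\ra S_YEA$.

Put $u=\alpha\circ H\lambda\circ\bar\eta S_X:S_X\ra S_X$. Taking
$h=\lambda A\circ Ef$ gives $\Tr(uA\circ f)=\Tr(f)$ for all
$f:A\ra S_XA$. So $uA=\id$ for all $A$, and $u=\id$ by
Lemma~\ref{lem:points}b. Therefore
$\Phi^\dagger\tau(v')=u\circ\tau(v)=\tau(v)$, and
\[ \MP{v'}{\Phi_*w}=\MP{v}{w}=\MP{v'}{w'} \]
for all $v$. It follows that $\Phi_*w=w'$.
\end{remark}

\end{document}
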